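\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{natbib}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prp}[thm]{Proposition}

\newcommand{\E}{\mathbb{E}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\s}{\mathfrak{s}}
\newcommand{\ddr}{\mathrm{d}}

\begin{document}

\title{A short proof of the law of large numbers and central limit theorem for the Ewens-Pitman model with $\theta=\lambda n$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $K_n$ count the blocks of an Ewens-Pitman random partition of $\{1,\ldots,n\}$ with parameters $\alpha\in[0,1)$ and $\theta=\lambda n$, where $\lambda>0$. Contardi, Dolera and Favaro determined the mean and variance of $K_n$ up to bounded errors, and proved a law of large numbers (LLN) and a central limit theorem (CLT). We derive their theorem from the fact that the law of $K_n$ still has total mass one when $\theta$ is replaced by $\theta+h$. The shifts $h=\alpha$ and $h=2\alpha$ give the moments, and the shift $h=it\sqrt n$ gives the CLT, for $\alpha=0$ and $\alpha>0$ at once. The proof uses no martingale, no special function and no other central limit theorem. The same identity also yields the strong LLN and a Berry-Esseen bound of the optimal order $n^{-1/2}$ for every $\alpha\in[0,1)$.
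\end{abstract}

\section{Introduction}

Write $[x]_{(k,a)}:=\prod_{j=0}^{k-1}(x+aj)$ and $[x]_{(k)}:=[x]_{(k,1)}$. Given $\alpha\in[0,1)$ and $\theta>0$, the Ewens-Pitman model \citep{Pit95} is the random partition of $\{1,\ldots,n\}$ whose number of blocks $K_n$ and block sizes $\mathbf N_n$, listed in random order, have the law
\begin{equation}\label{epsm}
P[K_n=k,\mathbf N_n=(n_1,\ldots,n_k)]=\frac{1}{k!}\binom{n}{n_1,\ldots,n_k}\frac{[\theta]_{(k,\alpha)}}{[\theta]_{(n)}}\prod_{j=1}^{k}[1-\alpha]_{(n_j-1)}.
\end{equation}
The case $\alpha=0$ is the sampling formula of \citet{Ewe72}.

When $\theta$ is fixed, the growth of $K_n$ depends on $\alpha$. If $\alpha=0$, then $K_n/\log n$ tends to $\theta$ \citep{Kor73}. If $\alpha>0$, then $K_n/n^\alpha$ has a random limit \citep[Theorem 3.8]{Pit06}. \citet{Con24} showed that this dichotomy disappears when $\theta=\lambda n$: for every $\alpha$, the number of blocks is linear in $n$ and has Gaussian fluctuations of order $\sqrt n$.

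\subsection{Our contributions}

We give a short proof of the following result, which is Theorem 1.2 of \citet{Con24}.

\begin{thm}\label{thm_main}
Fix $\alpha\in[0,1)$ and $\lambda>0$, and let $K_n$ be as in \eqref{epsm} with $\theta=\lambda n$. Put $\ell:=\log(1+1/\lambda)$ and $L:=(1+1/\lambda)^\alpha$, and define
\[
\m_{\alpha,\lambda}:=\frac{\lambda}{\alpha}(L-1),\qquad
\s^2_{\alpha,\lambda}:=\frac{\lambda}{\alpha}\left[L^2\left(1-\frac{\alpha}{1+\lambda}\right)-L\right]\qquad\text{if }\alpha>0,
\]
and $\m_{0,\lambda}:=\lambda\ell$, $\s^2_{0,\lambda}:=\lambda\ell-\lambda/(1+\lambda)$. As $n\to+\infty$:
\begin{itemize}
\item[i)] the mean and variance satisfy
\begin{equation}\label{mom}
\E[K_n]=n\m_{\alpha,\lambda}+O(1),\qquad \Var(K_n)=n\s^2_{\alpha,\lambda}+O(1);
\end{equation}
\item[ii)] in probability,
\begin{equation}\label{lln}
\frac{K_n}{n}\longrightarrow\m_{\alpha,\lambda};
\end{equation}
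\item[iii)] in distribution,
\begin{equation}\label{clt}
\frac{K_n-n\m_{\alpha,\lambda}}{\sqrt{n\s^2_{\alpha,\lambda}}}\longrightarrow\mathcal N(0,1).
\end{equation}
\end{itemize}
Moreover, $\m_{\alpha,\lambda}$ and $\s^2_{\alpha,\lambda}$ are continuous at $\alpha=0$.
\end{thm}

The proof starts from a polynomial identity, which says that the probabilities \eqref{epsm} add up to one for every value of $\theta$. After a Taylor expansion of $\log(1+w)$, an imaginary shift of $\theta$ turns this identity into the characteristic function of a smooth transform of $K_n$. The only facts from probability theory that we need are Chebyshev's inequality, bounded convergence, L\'evy's continuity theorem and Slutsky's theorem.

The identity also gives two complements, neither of which is used in the proof of Theorem \ref{thm_main}. The first is the strong LLN of \citet{Con24}: whatever the joint law of the $K_n$'s,
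\begin{equation}\label{slln}
\frac{K_n}{n}\longrightarrow\m_{\alpha,\lambda}\qquad\text{almost surely}.
\end{equation}
The second concerns the distribution function $F_n$ of the left-hand side of \eqref{clt}. With $\Phi$ the standard Gaussian distribution function, we show that for every $\alpha\in[0,1)$ and $n\ge1$
\begin{equation}\label{be}
\|F_n-\Phi\|_\infty\le\frac{C(\alpha,\lambda)}{\sqrt n}.
\end{equation}
The order $n^{-1/2}$ is optimal. For $\alpha\in(0,1)$, the best earlier rate known to us is $n^{-1/5+\varepsilon}$, due to \citet{Rib25}.

\subsection{Related work}

For $\alpha=0$, where $K_n$ is a sum of independent Bernoulli variables, the regime $\theta=\lambda n$ goes back to \citet{Fen07}. The LLN and CLT in that case are in \citet{Tsu17}, and error bounds are in \citet{Tsu19}. For $\alpha>0$, \citet{Con24} write $K_n$ as a mixture of compound Poisson block counts, and analyse the mixture through stable densities and Kr\"atzel integrals. Their Berry-Esseen bound for $K_n$ covers $\alpha=0$ and has order $n^{-1/8}\log n$.

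The shortest earlier proof of the LLN and CLT that we know is that of \citet{Rib25}, who also obtains \eqref{be} for $\alpha=0$. For $\alpha>0$ he normalizes $\theta+\alpha K_j$ into a martingale along the Chinese restaurant process, controls its conditional variance by Azuma's inequality and expansions of Gamma ratios, and applies a quantitative martingale CLT. \citet{Ber26} use a CLT for martingale arrays to treat $K_n$ jointly with the numbers of blocks of given sizes. \citet{Dea22} proves related limit theorems for P\'olya urns with growing initial composition, by a branching process embedding. Our argument does not follow the partition through time, so there is no conditional variance to control.

Its ingredients are classical. Lemma \ref{lem_id} restates the expansion that defines the generalized factorial coefficients \citep[Chapter 2]{Cha05}. It says that a likelihood ratio has mean one, and this likelihood ratio is used for fixed $\theta$ in the proof of \citet[Theorem 3.8]{Pit06}. The exact moment formulas in Section \ref{sec_mom} are known and are also the starting point of \citet{Con24}. Deducing normality from a quadratic expansion of a likelihood ratio is an idea of Le Cam \citep[Chapter 6]{LeC00}, and complex products of mean one serve a similar purpose in \citet{McL74}. What we add is the observation that these ideas suffice for Theorem \ref{thm_main}, together with Proposition \ref{prp_rep}, which we have not found in the literature.

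\subsection{Organization of the paper}

Theorem \ref{thm_main} is proved in full in Section \ref{sec2}. The complements \eqref{slln} and \eqref{be} are proved in Sections \ref{sec3} and \ref{sec4}. Section \ref{sec5} comments on the scope of the method.

\section{Proof of Theorem \ref{thm_main}}\label{sec2}

We write $\m$ and $\s^2$ for $\m_{\alpha,\lambda}$ and $\s^2_{\alpha,\lambda}$. Unless stated otherwise, constants in $O(\cdot)$ depend only on $\alpha$ and $\lambda$. For every $\alpha\in[0,1)$,
\[
\m=\lambda\int_0^\ell e^{\alpha u}\,\ddr u,\qquad
\s^2=L\m-\frac{\lambda L^2}{1+\lambda}=\lambda L^2\int_0^\ell(e^{-\alpha u}-e^{-u})\,\ddr u .
\]
This proves the continuity at $\alpha=0$, and shows that $0<\m<1$ and $\s^2>0$.

\subsection{An identity and its expansion}

For $a\in[0,1]$, $k\in\{0,\ldots,n\}$ and $h\in\mathbb C$, set
\[
Q_a(k,h):=\frac{[\theta+h]_{(k,a)}}{[\theta]_{(k,a)}}=\prod_{j=0}^{k-1}\left(1+\frac{h}{\theta+aj}\right).
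\]

\begin{lem}\label{lem_id}
For every $\theta>0$ and $h\in\mathbb C$,
\begin{equation}\label{id}
\E[Q_\alpha(K_n,h)]=Q_1(n,h).
\end{equation}
\end{lem}

\begin{proof}
By \eqref{epsm}, $P[K_n=k]=c_k[\theta]_{(k,\alpha)}/[\theta]_{(n)}$, where $c_k$ does not depend on $\theta$. These probabilities add up to one for every $\theta>0$, so $\sum_{k=1}^n c_k[x]_{(k,\alpha)}=[x]_{(n)}$ as polynomials in $x$. Put $x=\theta+h$ and divide by $[\theta]_{(n)}$.
\end{proof}

Now let $\theta=\lambda n$. For $x\in[0,1]$, define
\[
A_a(x):=\int_0^x\frac{\ddr u}{\lambda+au},\qquad
B_a(x):=\int_0^x\frac{\ddr u}{(\lambda+au)^2}=\frac{x}{\lambda(\lambda+ax)}.
\]
In this notation, the constants of the theorem satisfy
\begin{equation}\label{const}
\lambda+\alpha\m=\lambda L,\qquad A_\alpha(\m)=\ell=A_1(1),\qquad
v:=B_\alpha(\m)-B_1(1)=\frac{\s^2}{\lambda^2L^2}.
\end{equation}

\begin{lem}\label{lem_exp}
Uniformly in $a\in[0,1]$, $k\in\{0,\ldots,n\}$ and $|h|\le\theta/2$,
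\begin{equation}\label{sums}
\sum_{j=0}^{k-1}\frac{1}{\theta+aj}=A_a(k/n)+O(n^{-1}),\qquad
\sum_{j=0}^{k-1}\frac{1}{(\theta+aj)^2}=\frac{B_a(k/n)}{n}+O(n^{-2}),
\end{equation}
and
\begin{equation}\label{exp}
Q_a(k,h)=\exp\left\{hA_a(k/n)-\frac{h^2}{2n}B_a(k/n)+O\left(\frac{|h|}{n}+\frac{|h|^3}{n^2}\right)\right\}.
\end{equation}
\end{lem}

\begin{proof}
If $f$ is positive and non-increasing, then $n^{-1}\sum_{j<k}f(j/n)$ differs from $\int_0^{k/n}f$ by at most $f(0)/n$. This gives \eqref{sums}. To get \eqref{exp}, apply $|\log(1+w)-w+w^2/2|\le|w|^3$, valid for $|w|\le1/2$, to each factor of $Q_a(k,h)$, and use \eqref{sums}.
\end{proof}

\subsection{Asymptotic expansions \eqref{mom}}\label{sec_mom}

Let $\alpha>0$, and put $Y:=\theta+\alpha K_n$, $p:=Q_1(n,\alpha)$ and $q:=Q_1(n,2\alpha)$. For $h=\alpha$ and $h=2\alpha$ the product $Q_\alpha(K_n,h)$ telescopes, and \eqref{id} reads
\[
\E[Y]=\theta p,\qquad \E[Y(Y+\alpha)]=\theta(\theta+\alpha)q.
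\]
By \eqref{exp}, $p=L+O(n^{-1})$ and $q=L^2+O(n^{-1})$. Hence $\E[K_n]=\theta(p-1)/\alpha=n\m+O(1)$. Next, by \eqref{sums},
\[
\frac{q}{p^2}=\prod_{j=0}^{n-1}\left(1-\frac{\alpha^2}{(\theta+j+\alpha)^2}\right)=1-\frac{\alpha^2}{n\lambda(1+\lambda)}+O(n^{-2}),
\]
and therefore
\[
\Var(K_n)=\frac{\theta}{\alpha}(q-p)+\frac{\theta^2}{\alpha^2}(q-p^2)
=nL\m-\frac{n\lambda L^2}{1+\lambda}+O(1)=n\s^2+O(1).
\]

If $\alpha=0$, then \eqref{id} with $h=\theta(z-1)$ reads $\E[z^{K_n}]=\prod_{j<n}(1-\pi_j+\pi_jz)$, where $\pi_j:=\theta/(\theta+j)$. So $K_n$ has mean $\sum_j\pi_j$ and variance $\sum_j(\pi_j-\pi_j^2)$, and \eqref{mom} follows from \eqref{sums} with $a=1$ and $k=n$.

\subsection{LLN \eqref{lln}}

By \eqref{mom}, $\E[(K_n/n-\m)^2]=O(n^{-1})$, and Chebyshev's inequality gives \eqref{lln}.

\subsection{CLT \eqref{clt}}

Let $\alpha\in[0,1)$, and set
\[
W_n:=\sqrt n\,\big[A_\alpha(K_n/n)-A_\alpha(\m)\big].
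\]
Fix $t\in\mathbb R$ and take $h=it\sqrt n$, with $n$ so large that $|h|\le\theta/2$. Divide \eqref{id} by its right-hand side, expand both products by \eqref{exp}, and recall that $A_1(1)=A_\alpha(\m)$. The result is
\begin{equation}\label{key}
\E\big[e^{itW_n}R_n\big]=1,\qquad
R_n=\exp\left\{\frac{t^2}{2}\big[B_\alpha(K_n/n)-B_1(1)\big]+O(n^{-1/2})\right\},
\end{equation}
where the constant in $O(\cdot)$ is non-random and may depend on $t$. Since $B_\alpha$ is continuous on $[0,1]$, the variables $R_n$ are uniformly bounded, and by \eqref{lln} they converge in probability to $e^{vt^2/2}$. Hence
\[
\left|1-e^{vt^2/2}\,\E[e^{itW_n}]\right|\le\E\left|R_n-e^{vt^2/2}\right|\longrightarrow0 .
\]
By L\'evy's continuity theorem, $W_n$ converges in distribution to $\mathcal N(0,v)$. Finally, the mean value theorem gives
\[
\frac{K_n-n\m}{\sqrt n}=(\lambda+\alpha\xi_n)\,W_n
\]
with $\xi_n$ between $K_n/n$ and $\m$. By \eqref{lln} and \eqref{const}, $\lambda+\alpha\xi_n\to\lambda L$ in probability. By Slutsky's theorem, the limit law is $\mathcal N(0,\lambda^2L^2v)=\mathcal N(0,\s^2)$. This completes the proof of Theorem \ref{thm_main}. \qed

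\section{Proof of the strong LLN \eqref{slln}}\label{sec3}

Repeat the derivation of \eqref{key} with the real shifts $h=\pm\sqrt n$. Since $B_\alpha$ is bounded, it gives $\E[e^{\pm W_n}]=O(1)$. As $A_\alpha'\ge1/(1+\lambda)$ on $[0,1]$, Markov's inequality yields, for each $\varepsilon>0$,
\[
P\big[|K_n/n-\m|>\varepsilon\big]\le P\left[|W_n|>\frac{\varepsilon\sqrt n}{1+\lambda}\right]=O\left(e^{-\varepsilon\sqrt n/(1+\lambda)}\right).
\]
These bounds are summable, and the Borel-Cantelli lemma proves \eqref{slln}. \qed

\section{Proof of the Berry-Esseen inequality \eqref{be}}\label{sec4}

For $\alpha>0$ the increments of the Chinese restaurant process are dependent. Nevertheless, each value of the distribution function of $K_n$ can be expressed through a sum of independent variables.

\begin{prp}\label{prp_rep}
Fix $\alpha\in[0,1)$, $\theta>0$ and $k\in\{1,\ldots,n\}$. Put $a_j:=\theta+\alpha j$, $b_j:=\theta+j$ and $c:=a_k$. For $0\le j<k$, let $G_j$ be geometric on $\{1,2,\ldots\}$ with success probability $a_j/c$, and let $I_j$ be Bernoulli with mean $1-a_j/b_j$. For $k\le j<n$, let $I_j$ be Bernoulli with mean $c/b_j$. If all these variables are independent, then
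\[
P[K_n\le k]=P[S\le0],\qquad\text{where}\quad S:=\sum_{j=k}^{n-1}I_j-\sum_{j=0}^{k-1}I_jG_j .
\]
\end{prp}

\begin{proof}
Let $|z|=1$ and $h=c(z-1)$. For $j<k$,
\[
\E[z^{-G_j}]=\frac{1}{1+h/a_j},\qquad
\E[z^{-I_jG_j}]=\frac{a_j}{b_j}+\frac{1-a_j/b_j}{1+h/a_j}=\frac{1+h/b_j}{1+h/a_j},
\]
while $\E[z^{I_j}]=1+h/b_j$ for $j\ge k$. Multiplying these and using \eqref{id}, we get
\begin{equation}\label{mix}
\E[z^S]=\frac{Q_1(n,h)}{Q_\alpha(k,h)}=\sum_{r=1}^nP[K_n=r]\,\frac{Q_\alpha(r,h)}{Q_\alpha(k,h)}.
\end{equation}
If $r\le k$, the last ratio is the generating function of $-\sum_{r\le j<k}G_j$, which is non-positive. If $r>k$, it is the generating function of a sum of independent Bernoulli variables with means $c/a_j$, $k\le j<r$. This sum is positive, because $c/a_k=1$. So the law of $S$ is a mixture in which the components with $r\le k$ live on $(-\infty,0]$ and the others on $[1,+\infty)$.
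\end{proof}

We use the classical Berry-Esseen inequality \citep[Chapter V, Theorem 3]{Pet75}: if a sum of independent variables $Y_j$ has mean $\mu$ and variance $\sigma^2>0$, then the distribution function of the standardized sum differs from $\Phi$ by at most an absolute constant times $\sigma^{-3}\sum_j\E|Y_j-\E Y_j|^3$.

Let $\theta=\lambda n$ with $n$ large. Let $k$ be an integer such that $x_k:=(k-n\m)/(\s\sqrt n)$ satisfies $|x_k|\le2n^{1/4}$. Since $0<\m<1$, we have $1\le k\le n$. Put $y:=k/n$. Differentiating the logarithm of the first equality in \eqref{mix} at $z=1$, and using \eqref{sums} and \eqref{const}, we find that $S$ has mean and variance
\begin{align*}
\mu&=\sum_{j<n}\frac{c}{b_j}-\sum_{j<k}\frac{c}{a_j}=n(\lambda+\alpha y)\big[A_\alpha(\m)-A_\alpha(y)\big]+O(1),\\
\sigma^2&=\mu+\sum_{j<k}\frac{c^2}{a_j^2}-\sum_{j<n}\frac{c^2}{b_j^2}=\mu+n(\lambda+\alpha y)^2\big[B_\alpha(y)-B_1(1)\big]+O(1).
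\end{align*}
Since $y-\m=\s x_k/\sqrt n$, Taylor's formula and \eqref{const} give
\[
\mu=-\s\sqrt n\,x_k+O(1+x_k^2),\qquad \sigma^2=n\s^2+O\big(\sqrt n\,(1+|x_k|)\big).
\]
Hence $-\mu/\sigma=x_k+O((1+x_k^2)/\sqrt n)$. This error is bounded in our range of $k$, so the mean value theorem and the Gaussian decay of $\Phi'$ give $\Phi(-\mu/\sigma)=\Phi(x_k)+O(n^{-1/2})$. The $n$ summands of $S$ have uniformly bounded third absolute moments, because $a_j/c\ge\lambda/(1+\lambda)$. Therefore
\[
P[K_n\le k]=P[S\le0]=\Phi(-\mu/\sigma)+O(n^{-1/2})=\Phi(x_k)+O(n^{-1/2}).
\]

For $|x|\le n^{1/4}$, apply this with $k=\lfloor n\m+\s\sqrt n\,x\rfloor$. Then $F_n(x)=P[K_n\le k]$ and $|x_k-x|\le1/(\s\sqrt n)$, so $|F_n(x)-\Phi(x)|=O(n^{-1/2})$. For $|x|>n^{1/4}$, the tails of both $F_n$ and $\Phi$ are $O(n^{-1/2})$, by \eqref{mom} and Chebyshev's inequality. Enlarging the constant to cover small $n$ proves \eqref{be}. The order is optimal because $F_n$ is constant on an interval of length $1/(\s\sqrt n)$ containing the origin. \qed

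\section{Discussion}\label{sec5}

The proof has a statistical reading. Up to an error $O(n^{-1/2})$, the variable $W_n$ is $\sqrt n$ times the score of the model \eqref{epsm} with respect to $\theta$, and $v$ is the limit of $n$ times the Fisher information. Thus \eqref{key} is a form of local asymptotic normality in $\theta$, and the CLT for $K_n$ follows because the score is a monotone function of $K_n$.

This also marks the limit of the method. Since $K_n$ is sufficient for $\theta$, shifting $\theta$ carries no information on the block sizes given $K_n$. The joint CLT of \citet{Ber26} for the numbers of blocks of given sizes is therefore not recovered here.

\end{document}
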